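\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The unipotent radical of a $\mathrm{PPV}$-group]{A short proof of Arreche's theorem on the unipotent radical for a parameterized second-order linear differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the differential Galois group of a reducible equation
\[\tfrac{\partial^2}{\partial x^2}Y-qY=0\]
with several parametric derivations. Arreche proved that the unipotent radical $R_u(H)$ does not change if one keeps only those linear combinations of the parametric derivations for which $H/R_u(H)$ is constant. We derive this theorem from two short commutator computations, one with differential operators and one in $H$. The proof needs only the basic theorem of parameterized Picard-Vessiot theory and the fact that differential algebraic subgroups of the additive group are defined by linear equations. It works over any base field whose constants for the main derivation are differentially closed.
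\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field with commuting derivations $\Pi=\{\partial_1,\dots,\partial_m\}$, and let
\begin{equation}\label{eq}
\delta_x^2Y-qY=0
\end{equation}
be a differential equation over $K=F(x)$, where $\delta_x=\frac{\partial}{\partial x}$ and each $\partial_j$ annihilates $x$. The algebraic relations among its solutions and their derivatives are encoded in the parameterized Picard-Vessiot ($\mathrm{PPV}$) group $H$ of Cassidy and Singer \cite{CS}. When \eqref{eq} is reducible, $H$ is an extension of a subgroup $A$ of the multiplicative group by a subgroup $B\simeq R_u(H)$ of the additive group. The procedures of \cite{Dreyfus,MOSu} compute $B$ provided that $A$ is $\Pi$-constant.

Arreche removed this proviso in \cite{Arreche}. Let $\Pi'$ be a commuting basis for the space of derivations in $F\cdot\Pi$ that annihilate $A$, and let $H'$ be the $\mathrm{PPV}$-group of \eqref{eq} relative to $\Pi'$. By \cite[Thm.~3.2]{Arreche}, the quotient $H'/R_u(H')$ is $\Pi'$-constant, and the equations for $R_u(H')$ also define $R_u(H)$. This result is an ingredient of his algorithm for general second-order equations \cite{ArrecheISSAC}. The case of one parametric derivation goes back to \cite[Lem.~3.6]{HS} and \cite{ArrecheGamma}. The later papers \cite{HMO,MO} reach equations of higher order, again with one parametric derivation. For several derivations we know of no earlier proof other than Arreche's.

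We give a short proof of the full theorem (Theorem~\ref{main}). Its division into two steps is taken from \cite{Arreche}, but each step is proved differently. The first step is to define $B$ by operators in $\Pi'$ alone. In \cite[Lem.~3.5]{Arreche} this is done by extending $\Pi'$ to a commuting basis of $F\cdot\Pi$, choosing a ranking, and studying the leaders of a characteristic set supplied by two theorems of Sit \cite{Sit}. In Lemma~\ref{descent} we remove the unwanted derivations one at a time, using only the relation $[d,t]=1$.

The second step, which is the longer one in \cite{Arreche}, is to show that these operators vanish on $R_u(H')$. The proof of \cite[Lem.~3.7]{Arreche} uses finiteness theorems from \cite{MOSu,MOSr}, two applications of the Kolchin-Ostrowski theorem, a partial fraction expansion, and a characterization of Picard-Vessiot rings. In Lemma~\ref{invariant} we replace all of this by writing down one invariant of $H$. Neither lemma uses that $K$ is a field of rational functions, so we drop that hypothesis. The sources of the two computations are given in Remarks~\ref{rem1} and~\ref{rem2}, and \S\ref{example} contains an example.

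\section{Preliminaries}

All fields have characteristic zero. From now on, $K$ is any field with commuting derivations $\Delta=\{\delta_x\}\cup\Pi$ whose field of $\delta_x$-constants $F:=K^{\delta_x}$ is $\Pi$\emph{-closed}. This means that a finite system of polynomial $\Pi$-differential equations over $F$ is solvable in $F$ as soon as it is solvable in a $\Pi$-field extension of $F$. The setting of \cite{Arreche} is the case $K=F(x)$.

Let $F[\Pi]$ be the ring of linear differential operators in $\Pi$ over $F$. We write $\mathbf{p}(f)$ for the value of $\mathbf{p}\in F[\Pi]$ at $f$, and use juxtaposition for products in $F[\Pi]$. Put $[\mathbf{p},\mathbf{q}]:=\mathbf{p}\mathbf{q}-\mathbf{q}\mathbf{p}$, and let $\mathcal{D}$ be the $F$-span of $\Pi$. Thus $[\partial,f]=\partial(f)$ for $\partial\in\mathcal{D}$ and $f\in F$. A \emph{Lie subspace} is an $F$-subspace $\mathcal{E}\subseteq\mathcal{D}$ closed under the bracket, and $F[\mathcal{E}]$ denotes the subring of $F[\Pi]$ generated by $F$ and $\mathcal{E}$.

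\subsection{Parameterized Picard-Vessiot groups and subgroups of the additive group}

A $\mathrm{PPV}$\emph{-extension} for \eqref{eq} is a $\Delta$-field $M\supseteq K$ with $M^{\delta_x}=F$ that is generated over $K$, as a $\Delta$-field, by two $F$-linearly independent solutions. Its $\mathrm{PPV}$\emph{-group} $\mathrm{Gal}_\Delta(M/K)$ consists of the automorphisms of $M$ over $K$ that commute with $\Delta$. Both $\delta_x$ and these automorphisms commute with the action of $F[\Pi]$ on $M$.

A subgroup of $\mathrm{GL}_n(F)$ or of $\mathbb{G}_a(F)=(F,+)$ is \emph{differential algebraic} if it is the zero set of a family of $\Pi$-differential polynomials over $F$. A subgroup of $\mathbb{G}_m(F)=F^\times$ is $\Pi$\emph{-constant} if $\Pi$ annihilates its elements. Our proof rests on two standard results.

\begin{thm}[{\cite[Thm.~3.5]{CS}}]\label{galois}
A $\mathrm{PPV}$-extension $M$ for \eqref{eq} exists. The action on a basis of solutions identifies $\mathrm{Gal}_\Delta(M/K)$ with a differential algebraic subgroup of $\mathrm{GL}_2(F)$, and the fixed field of $\mathrm{Gal}_\Delta(M/K)$ is $K$.
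\end{thm}

\begin{prop}[{\cite[Prop.~11]{Cassidy}}]\label{additive}
Every differential algebraic subgroup of $\mathbb{G}_a(F)$ is the set of common zeros of finitely many operators in $F[\Pi]$.
\end{prop}

\section{Main result}

Fix $q\in K$ and a $\mathrm{PPV}$-extension $M$ for \eqref{eq}, and let $H:=\mathrm{Gal}_\Delta(M/K)$.

\subsection{The triangular form}

As in \cite[\S3.1]{Arreche}, we suppose that \eqref{eq} has a nonzero solution $\eta\in M$ with $u:=\delta_x(\eta)/\eta\in K$. This holds whenever $R_u(H)$ is nontrivial: the solutions fixed by $R_u(H)$ then form an $H$-stable line $F\eta$, so that $H$ fixes $\delta_x(\eta)/\eta$.

The Wronskian of two independent solutions lies in $F^\times$, so we may choose a second solution $\xi$ such that $z:=\xi/\eta$ satisfies $\delta_x(z)=\eta^{-2}$. For $\sigma\in H$, both $a_\sigma:=\sigma(\eta)/\eta$ and $\sigma(z)-a_\sigma^{-2}z$ are $\delta_x$-constants. Hence
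\begin{equation}\label{action}
\sigma(\eta)=a_\sigma\eta\qquad\text{and}\qquad\sigma(z)=a_\sigma^{-2}z+a_\sigma^{-1}b_\sigma
\end{equation}
with $a_\sigma\in F^\times$ and $b_\sigma\in F$, and the matrix of $\sigma$ in the basis $\{\eta,\xi\}$ is
$\left(\begin{smallmatrix}a_\sigma&b_\sigma\\0&a_\sigma^{-1}\end{smallmatrix}\right)$.
The kernel of $\sigma\mapsto a_\sigma$ is the set of all unipotent elements of $H$, and is therefore the unipotent radical. We identify
\[
H/R_u(H)\simeq A:=\{a_\sigma \mid \sigma\in H\},\qquad
R_u(H)\simeq B:=\{b_\sigma \mid \sigma\in H,\ a_\sigma=1\}.
\]
Conjugation by $\sigma$ acts on $B$ as multiplication by $a_\sigma^2$, so
\begin{equation}\label{stable}
a^2B=B\qquad\text{for all } a\in A.
\end{equation}
By Theorem~\ref{galois} and Proposition~\ref{additive}, $B$ is the set of common zeros in $F$ of the left ideal
\[I:=\{\mathbf{p}\in F[\Pi] \mid \mathbf{p}(b)=0 \text{ for all } b\in B\}.\]

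\subsection{Equations for the unipotent radical}

The Lie subspace
\[\mathcal{L}:=\{\partial\in\mathcal{D} \mid \partial(a)=0\text{ for all } a\in A\}\]
has an $F$-basis $\Pi'$ of commuting derivations (\cite[Prop.~39]{Cassidy}, \cite[Prop.~0.6]{Kolchin}). This fact is needed only to state the theorem. Note that $F[\Pi']=F[\mathcal{L}]$.

Put $\Delta':=\{\delta_x\}\cup\Pi'$. The $\Delta'$-subfield $M'\subseteq M$ generated over $K$ by $\eta$ and $\xi$ is a $\mathrm{PPV}$-extension for \eqref{eq} relative to $\Delta'$. Let $H':=\mathrm{Gal}_{\Delta'}(M'/K)$. The formulas \eqref{action} hold for $H'$ as well, and we define $A'\simeq H'/R_u(H')$ and $B'\simeq R_u(H')$ as above.

\begin{thm}[{Arreche \cite[Thm.~3.2]{Arreche}, for $K=F(x)$}]\label{main}
The group $H'/R_u(H')$ is $\Pi'$-constant, and $B=B'$. Thus any operators in $F[\Pi']$ that define $R_u(H')$ also define $R_u(H)$ when regarded as elements of $F[\Pi]$. Moreover, the operators in $F[\Pi']$ that vanish on $B'$ generate the left ideal $I$.
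\end{thm}

\begin{proof}
For $\partial\in\Pi'$, and for $\sigma$ in either $H$ or $H'$, we have
\begin{equation}\label{logder}
\sigma\left(\frac{\partial(\eta)}{\eta}\right)=\frac{\partial(\eta)}{\eta}+\frac{\partial(a_\sigma)}{a_\sigma}.
\end{equation}
The last term vanishes for $\sigma\in H$, so $\partial(\eta)/\eta\in K$ by Theorem~\ref{galois}. It must then vanish for $\sigma\in H'$ too, which says that $A'$ is $\Pi'$-constant.

Each $\sigma\in H$ commutes with $\Delta'$ and maps $F\eta+F\xi$ onto itself, so it restricts to an element of $H'$ with the same matrix. Hence $B\subseteq B'$.

Conversely, let $\tau\in R_u(H')$, so that $\tau(\eta)=\eta$ and $\tau(z)=z+b_\tau$. For $\mathbf{p}\in I\cap F[\Pi']$, Lemma~\ref{invariant} below gives $\mathbf{p}(z)\in K(\eta)$, and therefore
\[\mathbf{p}(b_\tau)=\tau(\mathbf{p}(z))-\mathbf{p}(z)=0.\]
By Lemma~\ref{descent} below, these operators $\mathbf{p}$ generate $I$, so $b_\tau\in B$. Thus $B=B'$, and the last assertion is now a restatement of Lemma~\ref{descent}.
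\end{proof}

The same lemmas describe $B$ by a telescoping problem over $K$ (cf.\ the proof of \cite[Lem.~3.7]{Arreche}).

\begin{cor}\label{telescope}
An operator $\mathbf{p}\in F[\Pi']$ vanishes on $B$ if and only if
\begin{equation}\label{tel}
\mathbf{p}(\eta^{-2})=\delta_x(g\eta^{-2})\qquad\text{for some } g\in K,
\end{equation}
and $B$ is the set of common zeros of these operators.
\end{cor}

\begin{proof}
Since $\delta_x(\mathbf{p}(z))=\mathbf{p}(\eta^{-2})$, condition \eqref{tel} says that $\mathbf{p}(z)\in K\eta^{-2}+F$. It is necessary by Lemma~\ref{invariant}, and sufficient because $\mathbf{p}(b_\sigma)=\sigma(\mathbf{p}(z))-\mathbf{p}(z)$ for $\sigma\in R_u(H)$. The last claim follows from Lemma~\ref{descent}.
\end{proof}

It remains to prove the two lemmas. Neither of them involves $H'$.

\begin{lem}[{cf.\ \cite[Lem.~3.5]{Arreche}}]\label{descent}
The left ideal $I$ is generated by $I\cap F[\Pi']$.
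\end{lem}

\begin{proof}
Among the Lie subspaces $\mathcal{E}$ such that $I\cap F[\mathcal{E}]$ generates $I$ (for instance, $\mathcal{D}$), choose one of least dimension. It suffices to show that $\mathcal{E}\subseteq\mathcal{L}$. If not, there are $d\in\mathcal{E}$ and $a\in A$ with $d(a)\neq0$. Put $t:=a^2$ and rescale $d$ so that $d(t)=1$. Then
\[\mathcal{E}=Fd\oplus\mathcal{E}_0,\qquad\text{where}\quad\mathcal{E}_0:=\{\partial\in\mathcal{E} \mid \partial(t)=0\}.\]
The elements of $\mathcal{E}_0\cup\{d\}$ send $t$ to $0$ or $1$, so the bracket of any two of them annihilates $t$ and lies in $\mathcal{E}_0$. Hence $\mathcal{E}_0$ is a Lie subspace, and the ring $R:=F[\mathcal{E}_0]$ satisfies $[R,d]\subseteq R$ and $[R,t]=0$, as one checks on its generators.

Let $\mathbf{p}\in I\cap F[\mathcal{E}]$. Moving each $d$ to the left, we write $\mathbf{p}=\sum_{i=0}^n d^i\mathbf{p}_i$ with $\mathbf{p}_i\in R$. Since $[d,t]=1$,
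\[[\mathbf{p},t]=\sum_{i=1}^n i\,d^{i-1}\mathbf{p}_i.\]
The map $\mathbf{q}\mapsto[\mathbf{q},t]$ preserves $I$, because $tB=B$ by \eqref{stable}. Applying it $n$ times to $\mathbf{p}$ gives $n!\,\mathbf{p}_n\in I$. Subtracting $d^n\mathbf{p}_n$ from $\mathbf{p}$ and repeating, we find that every $\mathbf{p}_i$ lies in $I$. Thus $I\cap F[\mathcal{E}_0]$ generates $I$, contrary to the choice of $\mathcal{E}$.
\end{proof}

\begin{rem}\label{rem1}
The idea of exploiting \eqref{stable} by comparing $\mathbf{p}t$ with $t\mathbf{p}$ is already present in \cite[Lem.~3.5]{Arreche}, which draws on \cite{Sit} and \cite[Lem.~3.6]{HS}. Iterating the bracket with $t$ when $[d,t]=1$ is the classical way to prove that the Weyl algebra is simple \cite[Ch.~2]{Coutinho}.
\end{rem}

\begin{lem}[{cf.\ \cite[Lem.~3.7]{Arreche}}]\label{invariant}
If $\mathbf{p}\in I\cap F[\Pi']$, then $\mathbf{p}(z)\in K\eta^{-2}+F$.
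\end{lem}

\begin{proof}
Put $w:=\mathbf{p}(z)$. Since $\Pi'$ annihilates $A$, the operator $\mathbf{p}$ commutes with multiplication by elements of $A$, and \eqref{action} gives
\begin{equation}\label{affine}
\sigma(w)=a_\sigma^{-2}w+c_\sigma\quad\text{for all }\sigma\in H,\qquad\text{where } c_\sigma:=a_\sigma^{-1}\mathbf{p}(b_\sigma)\in F.
\end{equation}
As $\mathbf{p}\in I$, it follows that $R_u(H)$ fixes $w$.

If $A\subseteq\{\pm1\}$, then $\sigma^2\in R_u(H)$ for every $\sigma\in H$, so $w=\sigma^2(w)=w+2c_\sigma$ and $c_\sigma=0$. Thus $H$ fixes $\eta^2w$, which lies in $K$ by Theorem~\ref{galois}.

Otherwise, choose $\rho\in H$ with $a_\rho^2\neq1$, and put
\[v:=\rho(w)-w=(a_\rho^{-2}-1)w+c_\rho.\]
For $\sigma\in H$, the commutator $\sigma^{-1}\rho^{-1}\sigma\rho$ lies in $R_u(H)$, so $\sigma\rho(w)=\rho\sigma(w)$. By \eqref{affine},
\[\sigma(v)=\rho(\sigma(w))-\sigma(w)=a_\sigma^{-2}v.\]
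Thus $H$ fixes $\eta^2v$, which lies in $K$ by Theorem~\ref{galois}. We conclude that $w=(v-c_\rho)/(a_\rho^{-2}-1)\in K\eta^{-2}+F$.
\end{proof}

\begin{rem}\label{rem2}
The computation with $\rho$ is the one behind Sah's lemma in group cohomology \cite[Ch.~VI, \S10]{Lang}. Dreyfus, following \cite{Sit}, takes commutators with such an element to put $H$ in normal form \cite[\S2.1]{Dreyfus}. Here the device is applied to the element $\mathbf{p}(z)$, which makes it unnecessary to know anything about the structure of the $\Delta$-field generated by $\eta$.
\end{rem}

\section{An example}\label{example}

We apply Corollary~\ref{telescope} to the equation of \cite[\S4]{Arreche}. Let $K=F(x)$, where $F\supset\mathbb{Q}(t_1,t_2)$ and $\Pi=\{\partial_1,\partial_2\}$ with $\partial_j=\frac{\partial}{\partial t_j}$. Take
\[s:=t_1t_2,\qquad u:=\frac{s-1}{x}-1,\qquad q:=\delta_x(u)+u^2.\]
Formula \eqref{logder} holds for all $\partial\in\mathcal{D}$ and $\sigma\in H$, so $\partial\in\mathcal{L}$ exactly when $\partial(\eta)/\eta\in K$. Since $\delta_x(\partial(\eta)/\eta)=\partial(u)=\partial(s)/x$, this happens exactly when $\partial(s)=0$. Thus $\mathcal{L}$ is spanned by $\partial':=t_1\partial_1-t_2\partial_2$, and $e:=\partial'(\eta)/\eta$ lies in $F$. The equation $\partial'(Y)=eY$ has a nonzero solution in $M$, and hence one in the $\Pi$-closed field $F$. Dividing $\eta$ by the latter, we may assume that $\partial'(\eta)=0$.

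Now $\mathbf{p}=\partial'$ satisfies \eqref{tel} with $g=0$. So the left ideal $I\cap F[\partial']$ of $F[\partial']$ is generated by $\partial'$, unless it contains $1$. In that case some $g\in K$ would satisfy
\[\delta_x(g)+2g-\frac{2(s-1)}{x}\,g=1.\]
A finite pole of $g$ would give a pole of higher order on the left (at $x=0$, because $2(s-1)\notin\mathbb{Z}$). So $g$ is a polynomial, and comparing degrees gives $g\in F^\times$. But then the left side has a pole at $0$. Hence there is no such $g$, and we recover
\[R_u(H)\simeq\{b\in F \mid t_1\partial_1(b)=t_2\partial_2(b)\}.\]

\end{document}
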